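\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,ytableau}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Graph}[1]{\operatorname{Graph}(#1)}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Rk}{\mathsf{R}}
\newcommand{\sq}[2]{\langle #1,#2\rangle}

\title{Rook domination on convex and simple polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of rooks dominates a polyomino if every square is occupied or attacked, where rooks cannot jump over missing squares. Langlois-R\'emillard, M\"u{\ss}ig, and Rold\'an conjectured that the minimum rook domination problem is NP-complete on convex polyominoes. We give a polynomial-time algorithm, so the conjecture is false unless $\mathrm{P}=\mathrm{NP}$. The algorithm applies whenever each row of the polyomino is a single interval. More generally, it finds a minimum edge dominating set in any convex bipartite graph, and a variant does the same in any interval graph. We then prove that the restriction on rows is sharp: rook domination is NP-complete on polyominoes that have no holes and at most two intervals in each row. We close with several open questions.
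\end{abstract}

\maketitle

\section{Introduction}

How few chess pieces suffice to guard every square of a board? Puzzles of this kind have been popular since the nineteenth century. For rooks on an $n\times n$ board the answer is $n$, but the question is much harder on an irregular board whose walls block the rooks' lines of attack. Figure~\ref{fig:diamond} shows that removing just four squares can halve the number of rooks required.

Alpert and Rold\'an studied this question on polyominoes \cite{AR}. They showed that a largest set of non-attacking rooks can be found in polynomial time, whereas finding a smallest dominating set of rooks is NP-hard. Langlois-R\'emillard, M\"u{\ss}ig, and Rold\'an then considered \emph{convex} polyominoes, in which every row and every column is an interval \cite{LMR}. They observed that imitating the diagonal solution for the square board need not be optimal, and they conjectured that minimum rook domination is NP-complete on this class.

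Rook domination is a special case of the \emph{edge dominating set} problem, or equivalently of the problem of finding a smallest maximal matching in a graph. Yannakakis and Gavril proved that this problem is NP-complete even on bipartite graphs of maximum degree $3$ \cite{YG}. Horton and Kilakos solved it in polynomial time on claw-free chordal graphs, which include the unit interval graphs \cite{HK}, while Hanaka recently showed that it is NP-complete on chordal graphs in general \cite{Han}. The positive result closest to the conjecture is the algorithm of Srinivasan, Madhukar, Nagavamsi, Pandu Rangan, and Chang for bipartite permutation graphs \cite{SMN}. It handles skew Young diagrams, but not arbitrary convex polyominoes.

We use the language of Lewis and Won for rook placements on crossword grids \cite{LW}. They regard a placement as a matching between across words and down words, in a bipartite graph that also appears in \cite{McS,AR}. They pass from one placement to another by switching two rooks that attack the same two squares. They study placements that meet every word, but the switch is well suited to domination too, because it does not change which words are occupied. We use a similar exchange to move one rook as far south as possible, after which the remaining rooks split into a northern and a southern part. Splittings of this kind come from Baptiste's work on scheduling unit tasks \cite{Bap} and were applied to capacitated covering in \cite{ELR}. What we add is that the domination condition can be carried through all of the splittings with only three extra parameters.

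This gives a polynomial-time algorithm for every grid with at most one across word per row, and so refutes the conjecture unless $\mathrm{P}=\mathrm{NP}$ (Corollary~\ref{cor:convex}). In fact, we solve the edge dominating set problem on all convex bipartite graphs (Theorem~\ref{thm:convex}) and on all interval graphs (Theorem~\ref{thm:interval}). We know of no earlier polynomial-time algorithm for either class. In the other direction, allowing two across words per row makes rook domination NP-complete, even on polyominoes without holes (Theorem~\ref{thm:hard}).

\begin{figure}[ht]
\ytableausetup{boxsize=1.2em}
\[
\begin{ytableau}
*(black)&\Rk&&*(black)\\
\Rk&&&\\
*(white)&&&\Rk\\
*(black)&&\Rk&*(black)
\end{ytableau}
\hspace{36pt}
\begin{ytableau}
*(black)&&&*(black)\\
*(white)&\Rk&&\\
*(white)&&\Rk&\\
*(black)&&&*(black)
\end{ytableau}
\]
\caption{A convex polyomino that holds four non-attacking rooks but is dominated by two.}
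\label{fig:diamond}
\end{figure}

Section~\ref{sec:general} sets up notation and proves two lemmas about arbitrary grids. Section~\ref{sec:convex} contains the splitting lemma and the two algorithms. In Section~\ref{sec:simple}, we turn to polyominoes without holes and prove the hardness result. Section~\ref{sec:questions} collects open problems.

\section{Rook domination on general crossword grids}
\label{sec:general}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, which may be empty, and $[m]$ for $[1,m]$. Following \cite{LW}, a \emph{grid} is a finite array of white and black squares. Square $(i,j)$ lies in row $i$ and column $j$, with rows numbered from north to south and columns from west to east. We regard all squares outside the array as black. The maximal horizontal runs of white squares are the \emph{across words}, and the maximal vertical runs are the \emph{down words}.

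A grid is a \emph{polyomino} if its white squares are connected through shared edges. A polyomino is \emph{simple}, or \emph{without holes}, if the black squares are also connected through shared edges. A grid is \emph{row-convex} if each row contains at most one across word. Thus a polyomino is convex when both it and its transpose are row-convex.

A rook on a white square \emph{guards} all squares of the two words that contain it. A set of rooks is \emph{dominating} if every white square is guarded, and $\gamma(G)$ denotes the least size of a dominating set on the grid $G$. The \emph{rook domination problem} is to decide whether $\gamma(G)\le N$, given an integer $N$ and the list of white squares of $G$.

The bipartite graph $\Graph{G}$ has the words of $G$ as its vertices, and each white square is an edge joining its across word to its down word. Sets of non-attacking rooks are the matchings of $\Graph{G}$. Dominating sets of rooks are its \emph{edge dominating sets}, that is, the sets of edges whose endpoints meet every edge. We use the following classical fact throughout.

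\begin{theorem}[\cite{YG}]
\label{thm:YG}
In every graph $\Gamma$, the least size of an edge dominating set equals the least size of a maximal matching.
\end{theorem}

Denote this number by $\gamma'(\Gamma)$. Then $\gamma(G)=\gamma'(\Graph{G})$, and it makes no difference whether dominating rooks are required to be non-attacking.

It will be convenient to count the vertices that a maximal matching misses. Let $\Gamma$ be a bipartite graph with parts $A$ and $D$. Call a set $U\subseteq A$ \emph{free} if some matching covers every neighbor of $U$ and no vertex of $U$.

\begin{lemma}
\label{lem:free}
We have $\gamma'(\Gamma)=|A|-\max\{|U| : U\subseteq A\text{ is free}\}$.
\end{lemma}

\begin{proof}
If $M$ is a maximal matching, then the $|A|-|M|$ vertices of $A$ that it misses form a free set. Conversely, suppose that a matching $M$ shows $U$ to be free, and extend $M$ greedily to a maximal matching. No added edge meets $U$, since all neighbors of $U$ are already covered. The result therefore has at most $|A|-|U|$ edges.
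\end{proof}

\begin{example}
In Figure~\ref{fig:diamond}, the across words in rows $1$ and $4$ form a free set. They meet only the down words in columns $2$ and $3$, and the right-hand placement matches those words to rows $2$ and $3$.
\end{example}

The second lemma supplies lower bounds. The \emph{$k$-inflation} of \cite[Section 2]{LW} turns each square into a $k\times k$ block. Applied to an across word of length $1$, it produces a $k\times k$ block of white squares, each row of which is an entire across word. We call any such block a \emph{tower} of size $k$. Its \emph{zone} is the union of the $k$ down words that meet it.

\begin{lemma}
\label{lem:tower}
A dominating set has at least $k$ rooks in the zone of a tower of size $k$.
\end{lemma}

\begin{proof}
The zone contains the $k$ across words and the $k$ down words that meet the tower. If it holds fewer than $k$ rooks, then one of these across words and one of these down words are empty. Their common square is not guarded.
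\end{proof}

\section{Row-convex grids and interval graphs}
\label{sec:convex}

A bipartite graph is \emph{convex} if one part can be identified with $[m]$ in such a way that the neighborhood of each vertex in the other part is an interval. If $G$ is row-convex, then numbering its across words from north to south shows that $\Graph{G}$ is convex. An \emph{interval graph} is the intersection graph of a finite family of intervals. For both classes, a representation by intervals can be found in linear time \cite{BL}. We first prove a lemma about intervals and then apply it to each class.

\subsection{Switching and splitting}

Fix nonempty intervals $J_k=[\ell_k,r_k]\subseteq[m]$ for $k\in[n]$, indexed so that
\[
r_1\le r_2\le\dots\le r_n.
\]
Intervals with different indices are treated as different objects. An \emph{assignment} is a function $\varphi$, defined on some of these intervals, with $\varphi(J)\in J$ for each $J$ in its domain. The \emph{load} of a point $c$ is $|\varphi^{-1}(c)|$. On a row-convex grid, the intervals are the down words, and a set of non-attacking rooks is an assignment with all loads at most $1$. In that setting, the exchange in the next proof is the switch of \cite[Lemma 3.6]{LW}.

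\begin{lemma}
\label{lem:split}
Suppose that $k$ is the largest index of an interval in the domain of an assignment. Then there is an assignment $\varphi$ with the same domain and the same loads such that, for $c=\varphi(J_k)$ and every $J_j$ in the domain,
\[
\varphi(J_j)\le c\quad\text{if and only if}\quad \ell_j\le c.
\]
\end{lemma}

\begin{proof}
Among the assignments with the given domain and loads, choose $\varphi$ so that $c=\varphi(J_k)$ is as large as possible. Clearly $\varphi(J_j)\le c$ implies $\ell_j\le c$. Suppose that $\ell_j\le c<c'=\varphi(J_j)$. Then $c\in J_j$. Also $c'\in J_k$, because $\ell_k\le c<c'\le r_j\le r_k$. Exchanging the values of $\varphi$ at $J_j$ and $J_k$ therefore gives an assignment with the same loads and a larger value at $J_k$, a contradiction.
\end{proof}

Our subproblems will involve the families
\[
W(k,s,t)=\{J_j : j\le k\text{ and }s\le\ell_j\le t\}.
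\]
A member of $W(k,s,t)$ may extend past $t$. If $J_k\in W(k,s,t)$ and $s\le c<t$, then
\begin{equation}
\label{eq:partition}
W(k,s,t)=\{J_k\}\sqcup W(k-1,s,c)\sqcup W(k-1,c+1,t).
\end{equation}
We refer to the last two sets as the \emph{first family} and the \emph{second family}.

\subsection{Row-convex grids}

\begin{theorem}
\label{thm:convex}
Let $\Gamma$ be a convex bipartite graph, given by $n$ intervals in $[m]$. A smallest maximal matching of $\Gamma$ can be found with $O(nm^7)$ arithmetic operations.
\end{theorem}

\begin{proof}
Empty intervals are isolated vertices and may be discarded. By Lemma~\ref{lem:free} and its proof, it is enough to find a largest free set $U\subseteq[m]$ together with a matching that shows it to be free.

Consider integers $0\le k\le n$, $1\le s\le t\le m+1$, and $a,z,b\in[0,m+1]$. Put $Q=[s,t-1]\cap[a,z]$. A \emph{solution} for $(k,s,t;a,z,b)$ is a pair $(U,\varphi)$ such that
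\begin{enumerate}
\item $U\subseteq Q$;
\item $\varphi$ is an injective assignment from a subset of $W(k,s,t)$ to $[s,t-1]\setminus U$; and
\item the domain of $\varphi$ contains every $J_j\in W(k,s,t)$ that meets $U$ or has $r_j\ge b$.
\end{enumerate}
Let $F(k,s,t;a,z,b)$ be the largest value of $|U|$ in a solution, or $-\infty$ if there is no solution. The largest size of a free set is $F(n,1,m+1;1,m,m+1)$.

If $k=0$, then $F(k,s,t;a,z,b)=|Q|$. If $k\ge1$ and $J_k\notin W(k,s,t)$, then replacing $k$ by $k-1$ does not change the solutions. Now suppose that $J_k\in W(k,s,t)$. We find the best solution in each of two cases, and $F(k,s,t;a,z,b)$ is the larger of the two values.

\textbf{Case 1:} $J_k$ is not in the domain of $\varphi$. By (3), this is impossible if $r_k\ge b$. When $r_k<b$, we claim that the best value is
\begin{equation}
\label{eq:unmatched}
F\bigl(k-1,s,t;\,a,\min(z,\ell_k-1),b\bigr)+\bigl|Q\cap[r_k+1,m]\bigr|.
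\end{equation}
Indeed, $U$ must avoid $J_k$. Deleting the points of $U$ greater than $r_k$ therefore leaves a solution for the parameters in \eqref{eq:unmatched}, so $|U|$ is at most \eqref{eq:unmatched}. Conversely, take a solution for those parameters and add all of $Q\cap[r_k+1,m]$ to $U$. The new points lie in none of $J_1,\dots,J_k$, so they are not values of $\varphi$ and they impose no new requirement in (3). The enlarged set still avoids $J_k$, and hence we have a solution for $(k,s,t;a,z,b)$.

\textbf{Case 2:} $J_k$ is in the domain of $\varphi$. We claim that the best value is the maximum of
\begin{equation}
\label{eq:matched}
F\bigl(k-1,s,c;\,a,z,\min(b,p)\bigr)+F\bigl(k-1,c+1,t;\,\max(a,p),z,b\bigr)
\end{equation}
over $c\in J_k\cap[s,t-1]$ and $p\in[c+1,m+1]$, where an empty maximum is $-\infty$.

Let $(U_1,\varphi_1)$ and $(U_2,\varphi_2)$ be solutions for the two terms of \eqref{eq:matched}. Put $U=U_1\cup U_2$, and let $\varphi$ combine $\varphi_1$ and $\varphi_2$ with $\varphi(J_k)=c$. Conditions (1) and (2) hold because $[s,c-1]$, $\{c\}$, and $[c+1,t-1]$ are disjoint. Every interval of $W(k,s,t)$ with $r_j\ge b$ is assigned. An interval of the second family begins after $c$, so it cannot meet $U_1$. An interval of the first family that meets $U_2$ has $r_j\ge p$, so it is assigned by $\varphi_1$. Thus (3) holds as well.

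Conversely, let $(U,\varphi)$ be a solution in which $J_k$ is assigned. Conditions (1)--(3) depend on $\varphi$ only through its domain and loads, so we may assume that $\varphi$ is as in Lemma~\ref{lem:split}. Put $c=\varphi(J_k)$. Since $\varphi$ is injective, it sends the assigned intervals of the first family into $[s,c-1]$ and those of the second family into $[c+1,t-1]$. Let $U_1$ and $U_2$ be the parts of $U$ in these two ranges. Let $p=\min U_2$, or $p=m+1$ if $U_2$ is empty. If an interval of the first family has $r_j\ge p$, then $p\in U$ and $\ell_j\le c<p\le r_j$, so that interval is assigned. Hence $U_1$ and $U_2$, with the two restrictions of $\varphi$, are solutions for the two terms of \eqref{eq:matched}. This proves the claim.

There are $O(nm^5)$ values of $F$, and each is obtained from values with smaller $k$ in $O(m^2)$ operations. Recording the maximizing choices lets us recover an optimal pair $(U,\varphi)$.
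\end{proof}

Applying the theorem to $\Graph{G}$ settles the conjecture from the introduction.

\begin{corollary}
\label{cor:convex}
A smallest dominating set of rooks on a row-convex grid can be found in polynomial time, and it can be taken to be non-attacking. In particular, rook domination on convex polyominoes is not NP-complete unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\subsection{Interval graphs}

In an interval graph, intervals are matched to each other rather than to points. We can still use Lemma~\ref{lem:split} by sending both members of each matched pair to a point that they share.

\begin{theorem}
\label{thm:interval}
A smallest maximal matching of an interval graph with $n$ vertices can be found with $O(n^7)$ arithmetic operations.
\end{theorem}

\begin{proof}
Represent the graph by intervals $J_1,\dots,J_n\subseteq[m]$ with $m=2n$. A subfamily has a perfect matching if and only if it is the domain of an assignment whose loads are all even: each matched pair can be sent to a common point, and conversely the intervals sent to a point can be paired arbitrarily. A matching is maximal exactly when the intervals it misses are pairwise disjoint. We therefore seek a largest family $I$ of pairwise disjoint intervals whose complement has an assignment with even loads. The corresponding matching has $(n-|I|)/2$ edges.

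Consider integers $0\le k\le n$, $1\le s\le t\le m$, $e\in\{0,1\}$, and $a,b\in[0,m+1]$. A \emph{solution} for $(k,s,t;e,a,b)$ is a pair $(I,\varphi)$ such that
\begin{enumerate}
\item $I\subseteq W(k,s,t)$ consists of pairwise disjoint subintervals of $[a,b]$;
\item $\varphi$ is an assignment with domain $W(k,s,t)\setminus I$ and values in $[s,t]$; and
\item the load of $t$ is congruent to $e$ modulo $2$, and all other loads are even.
\end{enumerate}
Let $E(k,s,t;e,a,b)$ be the largest value of $|I|$ in a solution, or $-\infty$ if there is none. We want $E(n,1,m;0,1,m)$. For $k=0$, the value is $0$ if $e=0$ and $-\infty$ if $e=1$. If $J_k\notin W(k,s,t)$, we replace $k$ by $k-1$. Otherwise, we claim that $E(k,s,t;e,a,b)$ is the maximum of the following quantities:
\begin{enumerate}
\item[(a)] $1+E(k-1,s,t;e,a,\ell_k-1)$, provided that $J_k\subseteq[a,b]$;
\item[(b)] $E(k-1,s,t;1-e,a,b)$, provided that $t\in J_k$;
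\item[(c)] $E(k-1,s,c;1,a,\min(b,p-1))+E(k-1,c+1,t;e,\max(a,p),b)$, for $c\in J_k\cap[s,t-1]$ and $p\in[c+1,m+1]$.
\end{enumerate}

Each finite quantity in this list is attained by a solution. For (a), add $J_k$ to $I$. For (b), send $J_k$ to $t$. For (c), combine the two solutions and send $J_k$ to $c$, which makes the load of $c$ even. The members of $I$ from the first solution end before $p$, and those from the second begin at or after $p$, so together they are pairwise disjoint.

Conversely, let $(I,\varphi)$ be a solution. Suppose first that $J_k\in I$. Every other $J_j\in I$ is disjoint from $J_k$ and has $r_j\le r_k$, so it has $r_j<\ell_k$. Thus $|I|$ is at most (a). If $J_k\notin I$, we may assume that $\varphi$ is as in Lemma~\ref{lem:split}. Put $c=\varphi(J_k)$. If $c=t$, then removing $J_k$ shows that $|I|$ is at most (b). If $c<t$, then $\varphi$ restricts to assignments on the two families in \eqref{eq:partition}, with the ranges and parities required in (c). Let $p$ be the least left endpoint of a member of $I$ in the second family, or $p=m+1$ if there is none. A member of $I$ in the first family begins before $p$ and does not contain $p$, so it ends before $p$. Hence $|I|$ is at most (c) for this $c$ and $p$.

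There are $O(n^5)$ values of $E$, and each takes $O(n^2)$ operations. As before, the maximizing choices yield an optimal solution.
\end{proof}

\section{Polyominoes without holes}
\label{sec:simple}

We now show that a second across word in each row is enough to make rook domination hard. We reduce from a form of planar satisfiability that was shown to be NP-complete by Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis \cite{DJP}. An instance is a formula $\Phi$ in conjunctive normal form whose variable--clause incidence graph $H$ is planar. Each clause involves two or three variables. Each variable occurs in exactly three clauses, twice with one sign and once with the other. We may assume that the single occurrence is the negated one.

A direct drawing of $H$ by corridors would have a hole in each bounded face. Instead, we will let the corridors cross inside one large white region. The number of rooks will be so tight that none can be spent on an unwanted crossing.

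\subsection{Laying out the formula}

A matching of a totally ordered set is \emph{noncrossing} if it has no two pairs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. We need the following version of a two-page book embedding.

\begin{lemma}
\label{lem:layout}
In polynomial time, one can construct a totally ordered set of \emph{tracks} and two noncrossing matchings on it, whose pairs are called \emph{east arcs} and \emph{west arcs}, with the following properties.
\begin{enumerate}
\item Each vertex $v$ of $H$ owns $\deg(v)$ consecutive tracks. The remaining tracks are called \emph{relays}.
\item The east arcs cover all tracks, and the west arcs cover exactly the relays.
\item The arcs form disjoint paths, one for each edge $uv$ of $H$. This path joins a track of $u$ to a track of $v$ and visits its tracks in monotone order.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute a straight-line plane drawing of $H$ with integer coordinates of polynomial size \cite{FPP}, and shear it so that the vertices have distinct heights. Around a vertex with Cartesian coordinates $(x,y)$, draw the wedge consisting of the segments from $(x-\epsilon,y+\delta)$ to $(x+\epsilon,y)$ to $(x-\epsilon,y-\delta)$. Choose $\epsilon$ and $\delta/\epsilon$ small enough that the wedges occupy disjoint ranges of heights, and that each wedge crosses every edge at its vertex once and meets no other edge. Inverse-polynomial values suffice. Join consecutive wedges by segments and add two vertical rays. This gives a curve that meets each horizontal line once, has no corner on an edge, and has every vertex of $H$ to its west.

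The tracks are the crossings of this curve with the edges of $H$, ordered from north to south. There are polynomially many, and a vertex owns those on its wedge. The curve cuts each edge into pieces lying alternately to its west and east. Discard the first and last pieces, which lie to the west, and take the others as arcs. Pieces on the same side are disjoint, so both matchings are noncrossing. The paths are monotone because the edges are straight.
\end{proof}

\subsection{Building the polyomino}

Put the first track in row $40$. Put consecutive tracks $10$ rows apart if they belong to the same vertex, and $40$ rows apart otherwise. Let $h$ be $40$ more than the row of the last track.

The \emph{block} $B_v$ of a vertex $v$ is the set of rows from three rows north of its first track through three rows south of its last track. Thus $|B_v|\in\{17,27\}$. Set $d_v=2$ if $v$ is a variable and $d_v=1$ if $v$ is a clause, and put $k_v=|B_v|-d_v$. A row in $[h]$ is a \emph{filler row} if it is neither in a block nor the row of a relay. Let $K$ be the number of filler rows and $q$ the number of west arcs. For an arc $\alpha$, let $\dep(\alpha)$ be the number of arcs on the same side that enclose $\alpha$, counting $\alpha$ itself.

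We define the white squares of a grid $G_\Phi$ in four steps, allowing row and column numbers to be zero or negative.

\textbf{Step 1: The center.} Take the rectangle $[h]\times[0,K]$, together with the \emph{central tower} $[1-K,0]\times[1,K]$.

\textbf{Step 2: The vertices.} Let $X=-2q-3$. For each vertex $v$, add the rectangle $B_v\times[X-k_v+1,0]$. Directly north of it, in columns $[X-k_v+1,X]$, add a tower of size $k_v$.

\textbf{Step 3: The arcs.} Suppose that an arc $\alpha$ joins the tracks in rows $y<y'$. If $\alpha$ is an east arc, put $x_\alpha=K+2\dep(\alpha)$ and add the rectangle $[y,y']\times[K,x_\alpha]$. If it is a west arc, put $x_\alpha=-2\dep(\alpha)$ and add $[y,y']\times[x_\alpha,0]$.

\textbf{Step 4: The ports.} We attach a \emph{port} at each of the two corners $(y,x_\alpha)$ and $(y',x_\alpha)$ of every arc. At such a corner, let $\sq{i}{j}$ denote the square reached by moving $i$ rows toward the other end of the arc and $j$ columns away from the center. The arcs are noncrossing and the tracks are at least $10$ rows apart. Hence, before Step 4, a square $\sq{i}{j}$ with $|i|\le5$ and $j\ge-1$ is white if and only if $i\ge0$ and $j\le0$.

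A port is \emph{heavy} if its track belongs to a variable and begins the path to the clause in which that variable is negated. All other ports are \emph{light}. A light port adds the squares
\[
\sq{-2}{0},\quad \sq{-1}{0},\quad \sq{-1}{1},\quad \sq{0}{1},
\]
and its \emph{main key} is $\sq{-1}{1}$. A heavy port adds the squares
\[
\sq{i}{0}\ \ (-3\le i\le-1),\qquad \sq{i}{1}\ \ (-2\le i\le1),\qquad \sq{i}{2}\ \ (-1\le i\le2).
\]
Its \emph{main key} is $\sq{-2}{1}$ and its \emph{second key} is $\sq{2}{2}$. Both kinds of port are shown in Figure~\ref{fig:ports}.

\begin{figure}[ht]
\ytableausetup{boxsize=1.1em}
\[
\begin{ytableau}
*(white)&*(black)&*(black)&*(black)&*(black)\\
*(white)&*(black)&&*(black)&*(black)\\
*(white)&*(black)&&\ast&*(black)\\
*(white)&&\circ&\Rk&*(black)\\
*(white)&&&*(black)&*(black)\\
*(white)&&&*(black)&*(black)\\
*(white)&&&*(black)&*(black)
\end{ytableau}
\hspace{12pt}
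\begin{ytableau}
*(white)&*(black)&*(black)&*(black)&*(black)\\
*(white)&*(black)&&*(black)&*(black)\\
*(white)&*(black)&\Rk&\ast&*(black)\\
*(white)&&\circ&&*(black)\\
*(white)&&&*(black)&*(black)\\
*(white)&&&*(black)&*(black)\\
*(white)&&&*(black)&*(black)
\end{ytableau}
\hspace{30pt}
\begin{ytableau}
*(white)&*(black)&&*(black)&*(black)\\
*(white)&*(black)&&\ast&*(black)\\
*(white)&*(black)&&&\\
*(white)&&\circ&\Rk&\\
*(white)&&&&\Rk\\
*(white)&&&*(black)&\ast\\
*(white)&&&*(black)&*(black)
\end{ytableau}
\hspace{12pt}
\begin{ytableau}
*(white)&*(black)&&*(black)&*(black)\\
*(white)&*(black)&\Rk&\ast&*(black)\\
*(white)&*(black)&&&\Rk\\
*(white)&&\circ&&\\
*(white)&&&&\\
*(white)&&&*(black)&\ast\\
*(white)&&&*(black)&*(black)
\end{ytableau}
\]
\caption{Ports at the north end of an east arc. The corner $\sq{0}{0}$ is marked $\circ$ and the keys are marked $\ast$. From left to right, the rooks show an open light port, a closed light port, an open heavy port, and a closed heavy port.}
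\label{fig:ports}
\end{figure}

Each row in $[h]$ has a \emph{long} across word through column $0$. We call any other across word in these rows \emph{short}. The down word in column $x_\alpha$ that joins the two ports of $\alpha$ is the \emph{wire} of $\alpha$.

\begin{lemma}
\label{lem:shape}
The grid $G_\Phi$ is a simple polyomino with at most two across words in each row.
\end{lemma}

\begin{proof}
The white squares are connected by construction. Every short word lies in a port or in the tower of a vertex. A port has at most one short word per row, and these lie within three rows of its track. A track owned by a vertex has only one port. A relay has two light ports. By Lemma~\ref{lem:layout}(3), one of its arcs goes north and the other goes south, so the short words of these ports lie on opposite sides of the relay. The tower of $v$ lies between $4$ and $29$ rows north of the first track of $v$, so it shares no row with a port or with another tower. Thus each row has at most one short word.

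A black square is joined to the outside along its row unless it lies between a long word and a short word. There are three kinds of such squares. A square $\sq{i}{-1}$ beside a port is joined vertically to $\sq{-4}{-1}$. The square $\sq{2}{1}$ of a heavy port is adjacent to $\sq{3}{1}$. A square between the tower of a vertex and a long word is joined vertically to the row just north of that tower, since the long words in all of these rows have the same west end. In each case we reach a black square that is joined to the outside along its row.
\end{proof}

\subsection{Dominating the polyomino}

Define the \emph{zone} of a key to be the union of its across word and its down word. This zone consists of squares added by the key's own port. The zone of the central tower is $[1-K,h]\times[1,K]$. The zone of the tower of $v$ consists of that tower and $B_v\times[X-k_v+1,X]$. In particular, all of these zones are pairwise disjoint. Let
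\[
N_\Phi=K+\sum_v k_v+(\text{the number of keys}).
\]
In the proof below, a vertex $v$ must obtain $d_v$ rooks from its ports. A light port can supply one and a heavy port can supply two. The use of weights $1$ and $2$ at a variable follows the \textsc{and} vertex of Hearn and Demaine's constraint logic \cite{HD}.

\begin{theorem}
\label{thm:hard}
Rook domination is NP-complete on simple polyominoes with at most two across words in each row.
\end{theorem}

\begin{proof}
The problem is in NP, and $G_\Phi$ can be built in polynomial time. By Lemma~\ref{lem:shape}, it suffices to show that $\gamma(G_\Phi)\le N_\Phi$ if and only if $\Phi$ is satisfiable.

Suppose first that $\Phi$ has a satisfying truth assignment. At a true variable, declare the heavy port open and the two light ports closed. At a false variable, do the opposite. Starting from the variable end of each path in Lemma~\ref{lem:layout}, declare the successive ports alternately open and closed. Then every arc has a closed port, every relay has an open port, and the two ends of each path have opposite states. In particular, a true literal gives its clause an open port.

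Place one rook for each key, as in Figure~\ref{fig:ports}. An open port has a rook at $\sq{0}{1}$, and also at $\sq{1}{2}$ if it is heavy. A closed light port has a rook at $\sq{-1}{0}$. A closed heavy port has rooks at $\sq{-2}{0}$ and $\sq{-1}{2}$. Every wire now contains a rook, as does the long word of every relay. At least $d_v$ of the long words in $B_v$ contain rooks, so at most $k_v$ do not. Put one rook in each down word of the tower of $v$, in such a way that all of these remaining long words are occupied. Similarly, put one rook in each down word of the central tower so as to occupy the long words of the $K$ filler rows.

We have used $N_\Phi$ rooks. They guard every long word, every wire, and every tower. The only other squares are $\sq{-1}{1}$ in a light port and $\sq{-2}{1}$, $\sq{-1}{1}$, $\sq{-1}{2}$, $\sq{2}{2}$ in a heavy port. In either state, these are guarded by the port's own rooks. Hence $\gamma(G_\Phi)\le N_\Phi$.

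For the converse, take a dominating set of at most $N_\Phi$ rooks. The zone of each key contains a rook, and Lemma~\ref{lem:tower} applies to each tower. Since the zones are disjoint, there is exactly one rook in the zone of each key, there are exactly $k$ in the zone of each tower of size $k$, and there are none outside the zones.

Column $0$ meets no zone, so it has no rook. Therefore every long word contains a rook. The long word of a filler row meets no zone except that of the central tower, and so all $K$ rooks in that zone lie in filler rows. We draw two conclusions.
\begin{enumerate}
\item[(i)] For each relay, one of its two ports has a rook in the relay's long word.
\item[(ii)] For each vertex $v$, the ports of $v$ together have at least $|B_v|-k_v=d_v$ rooks in long words.
\end{enumerate}

Call a port \emph{closed} if the rook in the zone of its main key lies on the wire, and \emph{open} otherwise. Each end square of a wire is an across word of length $1$, so the wire contains a rook. The wire meets no zones except those of its two main keys. Thus every arc has a closed port.

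We claim that a closed port has no rook in a long word. This is immediate for a light port, which has only one rook. In a closed heavy port, the rook of the main key is at $\sq{-2}{0}$, so the down word through $\sq{-1}{1}$ is empty. That square must be guarded from its across word. Since $\sq{-1}{0}$ lies in no zone, the rook of the second key is at $\sq{-1}{2}$. This proves the claim.

By (i), each relay has at most one closed port. A path with $r$ arcs has at least $r$ closed ports but only $r-1$ relays, so the port at one of its two ends is closed. Now declare a variable true if its heavy port is open, and false otherwise. By (ii), each clause has an open port. The port at the other end of its path, at some variable $v$, is then closed. If that port is heavy, then $v$ is false and the clause contains its negation. If that port is light, then the clause contains $v$ without negation. The other light port of $v$ has only one rook, so (ii) forces the heavy port of $v$ to be open, and $v$ is true. In both cases the clause is satisfied.
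\end{proof}

The theorem also limits how far Theorem~\ref{thm:convex} can be extended among graphs. A bipartite graph is \emph{chordal bipartite} if it has no induced cycle of length at least $6$. This class contains the convex bipartite graphs.

\begin{corollary}
The edge dominating set problem is NP-complete on chordal bipartite graphs.
\end{corollary}

\begin{proof}
It suffices to check that $\Graph{G}$ is chordal bipartite when $G$ is a simple polyomino. (The analogous fact for a closely related graph appears in \cite{QSS}.) An induced cycle of length at least $6$ traces a simple rectilinear polygon through the centers of white squares, with one side in each word of the cycle. Since $G$ has no holes, every square centered inside the polygon is white. The polygon has at least six corners, so it has a reflex corner. Extend the horizontal side at this corner into the interior until it first meets the polygon again. The extension stays in the same across word and reaches a vertical side that is not adjacent to the original side. This gives a chord of the cycle, a contradiction.
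\end{proof}

\section{Questions}
\label{sec:questions}

Our results leave several natural problems unresolved.

\subsection{Faster algorithms}

The algorithm of Theorem~\ref{thm:convex} uses convexity in only one direction, and we have not tried to optimize its exponent.

\begin{question}
Can rook domination on a convex polyomino be solved in time nearly linear in the number of white squares?
\end{question}

\subsection{Few words in both directions}

The rows of $G_\Phi$ contain at most two words, but its columns may contain many.

\begin{question}
Is rook domination NP-complete on simple polyominoes with at most two words in each row and each column?
\end{question}

\subsection{Other families of intervals}

Lemma~\ref{lem:split} depends on having an interval that ends last, and a family of arcs on a circle has no such member.

\begin{question}
Can a smallest maximal matching of a circular-arc graph be found in polynomial time?
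\end{question}

\subsection{Queens}

Langlois-R\'emillard, M\"u{\ss}ig, and Rold\'an also conjectured that queen domination is NP-complete on convex polyominoes \cite{LMR}. Switching two queens changes the diagonals that they guard, so our method does not apply.

\begin{question}
Is queen domination NP-complete on convex polyominoes, or at least on row-convex polyominoes?
\end{question}

\end{document}
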